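\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\DivVal}{\mathrm{DivVal}}
\newcommand{\la}{\lambda}

\begin{document}

\title{An elementary proof that the space of saturated filtrations is geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

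\begin{abstract}
We give a short proof of Qi's theorem that the saturated filtrations on an analytically irreducible local domain form the Hausdorff quotient for the Darvas pseudometric, and that this quotient is a geodesic space. The proof compares lengths of modules and uses no intersection theory, no Izumi inequality and no limit measure. It includes a new proof of Rees's theorem for filtrations, due to Blum, Liu and Qi, and it removes the hypothesis that the ring contains a field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a Noetherian local domain $(R,\fm,\kappa)$ of dimension $n$ that is analytically irreducible, meaning that its completion is a domain.

An \emph{$\fm$-filtration} $\fa_\bullet$ is a decreasing family $(\fa_\la)_{\la>0}$ of $\fm$-primary ideals such that $\fa_\la\fa_\mu\subset\fa_{\la+\mu}$, and $\fa_{\la-\epsilon}=\fa_\la$ for each $\la$ and all small $\epsilon>0$. We put $\fa_0=R$. The filtration is \emph{linearly bounded} if there is $c>0$ with $\fa_\la\subset\fm^{\lceil c\la\rceil}$ for all $\la$. Let $\Fil$ be the set of linearly bounded $\fm$-filtrations.

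\subsection{The Darvas metric and its geodesics}

The \emph{multiplicity} of an $\fm$-filtration, which goes back to \cite{ELS03}, is
\begin{equation}\label{eqn:mult}
    \e(\fa_\bullet)\coloneqq\lim_{m\to\infty}\frac{\ell(R/\fa_m)}{m^n/n!}=\lim_{m\to\infty}\frac{\e(\fa_m)}{m^n}.
\end{equation}
Both limits exist, are finite and agree, by \cite[Theorem 6.5]{Cut14}. By analogy with the metrics of Darvas \cite{Dar15} and Boucksom--Jonsson \cite{BJ21}, Qi \cite{Qi24} defined
\[
    d_1(\fa_\bullet,\fb_\bullet)\coloneqq 2\e(\fa_\bullet\cap\fb_\bullet)-\e(\fa_\bullet)-\e(\fb_\bullet).
\]
Two constructions from \cite{BLQ24} describe the geometry of $d_1$. The first is the \emph{saturation}
\[
    \widetilde\fa_\la\coloneqq\{f\in\fm\mid v(f)\ge\la\, v(\fa_\bullet)\text{ for all }v\in\DivVal\},
\]
where $\DivVal$ is the set of divisorial valuations centered at $\fm$ and $v(\fa_\bullet)=\lim_m v(\fa_m)/m$. Let $\Fil^s\subset\Fil$ consist of the \emph{saturated} filtrations, those with $\widetilde\fa_\bullet=\fa_\bullet$. The second construction, related to one in \cite{XZ21}, joins $\fa_{\bullet,0}$ to $\fa_{\bullet,1}$ by the segment
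\begin{equation}\label{eqn:segment}
    \fa_{\la,t}\coloneqq\sum_{\mu,\nu\ge0,\ (1-t)\mu+t\nu=\la}\fa_{\mu,0}\cap\fa_{\nu,1},\qquad t\in[0,1].
\end{equation}

We prove the following form of \cite[Theorem 1.1]{Qi24}.

\begin{theorem}\label{thm:main}
Let $(R,\fm)$ be an analytically irreducible Noetherian local domain.
\begin{enumerate}
    \item The function $d_1$ is a pseudometric on $\Fil$.
    \item Saturation identifies the Hausdorff quotient of $(\Fil,d_1)$ with $(\Fil^s,d_1)$.
    \item The metric space $(\Fil^s,d_1)$ is convex and geodesic. For $\fa_{\bullet,0},\fa_{\bullet,1}\in\Fil^s$, the segment \eqref{eqn:segment} is a Lipschitz curve in $\Fil$ of length $d_1(\fa_{\bullet,0},\fa_{\bullet,1})$, and its image $t\mapsto\widetilde\fa_{\bullet,t}$ in the quotient $\Fil^s$ is a geodesic.
\end{enumerate}
\end{theorem}

In \cite{Qi24} the geodesic property is asserted when $R$ contains a field, and Remark 3.11 there asks for an argument that removes this hypothesis. The segment in (3) has to be viewed in the quotient, as it is at the end of Qi's proof, because $\fa_{\bullet,t}$ itself need not be saturated (Example \ref{eg:not saturated}).

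\subsection{Earlier work and the method}

The proof in \cite{Qi24} relies on two substantial inputs from \cite{BLQ24}. Part (2) is quoted from Rees's theorem for filtrations \cite[Theorem 1.4 and Corollary 3.17]{BLQ24}, whose proof uses Izumi's inequality and intersection numbers on blowups. Cutkosky \cite{Cut26} has extended that theorem to all Noetherian local rings by adapting this proof, again with intersection products. Continuity in part (3) is derived from a Duistermaat--Heckman measure on $\bR^2$, and this is where the field is needed. Jonsson and Wu \cite{JW26} prove an analogue of (2) for norms on affine varieties.

We use neither input. Apart from textbook algebra and formula \eqref{eqn:mult}, which is the definition of $\e$ in the statement of the theorem, we quote only Rees's classical description of the powers of a single ideal (Theorem \ref{thm:Rees}).

The hard point in (2) is that saturation preserves multiplicity. The obstacle, pointed out in \cite{Cut26}, is that $v(\fa_m)/m$ need not be close to $v(\fa_\bullet)$ when $v$ is a Rees valuation of $\fa_m$ itself. We sort these valuations into those where the two numbers are close and those where they are not. The first set has volume at most about $\e(\widetilde\fa_\bullet)$. Multiplying by powers of one element shows that the second set has small volume. Volume is subadditive, and this finishes the proof.

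Multiplication by powers is the device used for a single valuation in \cite[Proposition 3.12]{BLQ24}; see also \cite{LX20}. What we add is its use for several valuations at once, together with the sorting. In this way the argument for the easy half of Rees's theorem also proves the hard half. The resulting bound plays a role like that of the orthogonality estimate in \cite{BDPP13}.

For (3), we split $\fa_{\la,t}$ into a decreasing and an increasing summand. This replaces the simultaneous diagonalization used for geodesics in the global setting \cite{Reb22,BLXZ23}. A decomposition of the same kind occurs within the proof of \cite[Proposition 3.6]{Qi24}. Continuity follows from a single inclusion of ideals.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} collects basic facts on valuations and saturation. Section \ref{sec:d1} contains the estimates for $d_1$, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}. Section \ref{sec:discussion} gives the example mentioned above.

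\medskip
\noindent\textbf{Notation.}
We write $\ell$ for the length of an $R$-module. If $n=0$ there is only one $\fm$-filtration, so we assume $n\ge1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Valuations and volumes}

By monotonicity, the first limit in \eqref{eqn:mult} may be taken over real indices. Hence $\e(\fa_{c\bullet})=c^n\e(\fa_\bullet)$ for $c>0$. Also, $\fa_\bullet\subset\fb_\bullet$ implies $\e(\fa_\bullet)\ge\e(\fb_\bullet)$.

Let $\Val$ be the set of real valuations of $\operatorname{Frac}(R)$ that are nonnegative on $R$ and positive on $\fm$. Such a valuation is \emph{divisorial} if its residue field has transcendence degree $n-1$ over $\kappa$. For an ideal $I$, put $v(I)=\min_{f\in I}v(f)$. The limit $v(\fa_\bullet)$ exists by Fekete's lemma. Since $\fa_\la^k\subset\fa_{\lfloor k\la\rfloor}$ for all $k$, we have
\begin{equation}\label{eqn:lower}
    v(\fa_\la)\ge\la\,v(\fa_\bullet)\qquad\text{for all }\la>0.
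\end{equation}

A finite nonempty set $V\subset\Val$ has an associated $\fm$-filtration and a \emph{volume},
\[
    \fq_\la(V)\coloneqq\{f\in R\mid v(f)\ge\la\text{ for all }v\in V\},\qquad \vol(V)\coloneqq\e(\fq_\bullet(V)).
\]
We put $\fq_\la(\emptyset)=R$ and $\vol(\emptyset)=0$, and we write $v$ for $\{v\}$. As $R/\fq_\la(V\cup W)$ embeds in $R/\fq_\la(V)\oplus R/\fq_\la(W)$,
\begin{equation}\label{eqn:subadditive}
    \vol(V\cup W)\le\vol(V)+\vol(W).
\end{equation}

\begin{theorem}[Rees]\label{thm:Rees}
For every $\fm$-primary ideal $I$ there are a finite nonempty set $V\subset\DivVal$ and an integer $r\ge0$ such that $v(I)=1$ for all $v\in V$, and
\[
    \fq_{k+r}(V)\subset I^k\subset\fq_k(V)\qquad\text{for all integers }k\ge1.
\]
\end{theorem}

Here $V$ is the set of normalized Rees valuations of $I$, so that $\fq_k(V)$ is the integral closure $\overline{I^k}$ \cite{Ree56}. They are divisorial because $R$ is formally equidimensional; see \cite[Chapter 10]{HS06} for both facts. The inclusion $\overline{I^{k+r}}\subset I^k$ holds because $R$ is analytically unramified; see \cite{Ree61} or \cite[Theorem 9.1.2]{HS06}.

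\begin{lemma}\label{lem:positive}
If $v\in\DivVal$, then $\vol(v)>0$.
\end{lemma}

\begin{proof}
Choose nonzero $x_1,\dots,x_n\in\fm$, all of the same value $c$, such that the residues of $x_1/x_n,\dots,x_{n-1}/x_n$ are algebraically independent over $\kappa$. A form of degree $k$ in the $x_i$ whose coefficients lie in $R$, and not all in $\fm$, then has value exactly $kc$. So the monomials of degree $k$ are $\kappa$-linearly independent in $\fq_{kc}(v)/\{f\in R\mid v(f)>kc\}$. Summing over $0\le k<j$ gives $\ell(R/\fq_{jc}(v))\ge\binom{j+n-1}{n}$, whence $\vol(v)\ge c^{-n}$.
\end{proof}

\subsection{Saturated filtrations}

The following facts are also in \cite[Section 3]{BLQ24}.

\begin{lemma}\label{lem:saturation}
If $\fa_\bullet\in\Fil$, then $\fa_\bullet\subset\widetilde\fa_\bullet\in\Fil^s$, and $v(\widetilde\fa_\bullet)=v(\fa_\bullet)$ for all $v\in\DivVal$.
\end{lemma}

\begin{proof}
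By \eqref{eqn:lower} we have $\fa_\la\subset\widetilde\fa_\la\subset\fm$. The ideals $\widetilde\fa_\la$ are decreasing and multiplicative. The intersection $\widetilde\fa_\la=\bigcap_{\mu<\la}\widetilde\fa_\mu$ stabilizes because $R/\widetilde\fa_\la$ is Artinian. Thus $\widetilde\fa_\bullet$ is an $\fm$-filtration. For $v\in\DivVal$ we have $\la\,v(\fa_\bullet)\le v(\widetilde\fa_\la)\le v(\fa_\la)$. So $v(\widetilde\fa_\bullet)=v(\fa_\bullet)$, and $\widetilde\fa_\bullet$ is its own saturation.

It remains to check linear boundedness. Suppose $\fa_\la\subset\fm^{\lceil c\la\rceil}$ for all $\la$, and take $V,r$ from Theorem \ref{thm:Rees} with $I=\fm$. Then $v(\fa_\bullet)\ge c$ for $v\in V$, so $\widetilde\fa_\la\subset\fq_{c\la}(V)$. Put $k=\lceil c\la/(r+2)\rceil$. If $k\ge2$, then $c\la>(k-1)(r+2)\ge k+r$, and hence $\widetilde\fa_\la\subset\fm^k$. For $k=1$ this inclusion holds by definition.
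\end{proof}

\section{The Darvas metric}\label{sec:d1}

\subsection{The triangle inequality}

For $\fm$-primary ideals $I$ and $J$, put
\[
    \delta(I,J)\coloneqq\ell\Big(\frac{I+J}{I}\Big)+\ell\Big(\frac{I+J}{J}\Big)=2\ell(R/(I\cap J))-\ell(R/I)-\ell(R/J).
\]
This is the usual distance on a modular lattice \cite[Chapter X]{Bir67}. For any two $\fm$-filtrations,
\begin{equation}\label{eqn:limit}
    d_1(\fa_\bullet,\fb_\bullet)=\lim_{\la\to\infty}\frac{\delta(\fa_\la,\fb_\la)}{\la^n/n!}.
\end{equation}

\begin{lemma}\label{lem:triangle}
The function $d_1$ is a pseudometric.
\end{lemma}

\begin{proof}
For $\fm$-primary ideals $I,J,K$ we have
\[
    \ell\Big(\frac{I+K}{K}\Big)\le\ell\Big(\frac{I+J+K}{J+K}\Big)+\ell\Big(\frac{J+K}{K}\Big)\le\ell\Big(\frac{I+J}{J}\Big)+\ell\Big(\frac{J+K}{K}\Big).
\]
Adding the same inequality with $I$ and $K$ exchanged gives the triangle inequality for $\delta$. Since $\delta$ is also nonnegative, symmetric and zero on the diagonal, \eqref{eqn:limit} proves the lemma.
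\end{proof}

\subsection{Valuations and multiplicities}

Both halves of Rees's theorem for filtrations will come from the next estimate.

\begin{lemma}\label{lem:key}
Let $\fa_\bullet,\fb_\bullet$ be $\fm$-filtrations and let $\epsilon>0$. If $V\subset\Val$ is finite and $v(\fa_\bullet)>v(\fb_\bullet)+\epsilon$ for all $v\in V$, then
\[
    d_1(\fa_\bullet,\fb_\bullet)\ge\epsilon^n\vol(V).
\]
\end{lemma}

\begin{proof}
We may assume $V\ne\emptyset$. Choose an integer $l\ge1$ such that $J\coloneqq\fb_l$ satisfies $v(J)\le l(v(\fa_\bullet)-\epsilon)$ for all $v\in V$. In the Rees algebra $\bigoplus_{k\ge0}J^k$, each $v\in V$ defines a homogeneous prime ideal
\[
    \bigoplus_{k\ge0}\{f\in J^k\mid v(f)>k\,v(J)\},
\]
which does not contain the degree one part. Homogeneous prime avoidance gives $k\ge1$ and $f\in J^k$ outside all of these primes. With $p=kl$, we obtain
\[
    f\in\fb_p\qquad\text{and}\qquad v(f)\le p\,(v(\fa_\bullet)-\epsilon)\quad\text{for all }v\in V.
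\]

For $j\ge1$, consider the $R$-linear map
\[
    R\longrightarrow(\fa_{jp}+\fb_{jp})/\fa_{jp},\qquad g\longmapsto gf^j.
\]
If $g$ is in its kernel, then \eqref{eqn:lower} gives $v(g)\ge jp\,v(\fa_\bullet)-j\,v(f)\ge jp\epsilon$ for all $v\in V$. The kernel therefore lies in $\fq_{jp\epsilon}(V)$, and so
\[
    \delta(\fa_{jp},\fb_{jp})\ge\ell(R/\fq_{jp\epsilon}(V)).
\]
Divide by $(jp)^n/n!$ and let $j\to\infty$.
\end{proof}

\begin{proposition}\label{prop:comparison}
Let $\fa_\bullet,\fb_\bullet$ be $\fm$-filtrations. If $v(\fa_\bullet)\le v(\fb_\bullet)$ for all $v\in\DivVal$, then $\e(\fa_\bullet)\le\e(\fb_\bullet)$.
\end{proposition}

\begin{proof}
Fix $\epsilon\in(0,1)$ and an integer $m\ge1$, and put $e_m=\e(\fa_m)/m^n$. The $\fm$-filtration $\fc_\la\coloneqq(\fa_m)^{\lceil\la/m\rceil}$ is contained in $\fa_\bullet$ and has multiplicity $e_m$. Thus $d_1(\fc_\bullet,\fa_\bullet)=e_m-\e(\fa_\bullet)$.

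Apply Theorem \ref{thm:Rees} to $I=\fa_m$ and multiply the valuations by $m$. This gives a finite set $V\subset\DivVal$ with $v(\fc_\bullet)=1$ for all $v\in V$, and with
\[
    \fq_{m(k+r)}(V)\subset\fc_{mk}\subset\fq_{mk}(V)\qquad\text{for all }k\ge1.
\]
In particular $\vol(V)=e_m$. Split $V$ into
\[
    V'=\{v\in V\mid v(\fa_\bullet)\ge1-\epsilon\}\qquad\text{and}\qquad V''=\{v\in V\mid v(\fa_\bullet)<1-\epsilon\}.
\]
The hypothesis and \eqref{eqn:lower} give $\fb_\la\subset\fq_{(1-\epsilon)\la}(V')$ for all $\la$, so
\[
    (1-\epsilon)^n\vol(V')\le\e(\fb_\bullet).
\]
Lemma \ref{lem:key}, applied to the pair $(\fc_\bullet,\fa_\bullet)$, gives
\[
    \epsilon^n\vol(V'')\le e_m-\e(\fa_\bullet).
\]
By \eqref{eqn:subadditive} we conclude that
\[
    e_m\le\frac{\e(\fb_\bullet)}{(1-\epsilon)^n}+\frac{e_m-\e(\fa_\bullet)}{\epsilon^n}.
\]
This inequality no longer involves $V$. Let $m\to\infty$, so that $e_m\to\e(\fa_\bullet)$ by \eqref{eqn:mult}, and then let $\epsilon\to0$.
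\end{proof}

\subsection{Geodesics}

Fix $\fa_{\bullet,0},\fa_{\bullet,1}\in\Fil$. For $0\ne f\in R$, $i\in\{0,1\}$ and $t\in[0,1]$, put
\[
    \chi_i(f)\coloneqq\max\{\la\ge0\mid f\in\fa_{\la,i}\},\qquad \chi_t(f)\coloneqq(1-t)\chi_0(f)+t\chi_1(f).
\]
The maximum exists by linear boundedness, Krull's intersection theorem and left continuity. Definition \eqref{eqn:segment} can be restated as follows:
\begin{equation}\label{eqn:generators}
    \fa_{\la,t}\text{ is the ideal generated by all }f\ne0\text{ with }\chi_t(f)\ge\la.
\end{equation}
Indeed, the nonzero elements of each summand in \eqref{eqn:segment} satisfy $\chi_t\ge\la$. Conversely, if $\chi_t(f)\ge\la$, then $f$ lies in the summand with $(\mu,\nu)=\frac{\la}{\chi_t(f)}(\chi_0(f),\chi_1(f))$. In particular,
\begin{equation}\label{eqn:sandwich}
    \fa_{\la,0}\cap\fa_{\la,1}\subset\fa_{\la,t}\subset\fa_{\la,0}+\fa_{\la,1}.
\end{equation}

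It follows that $\fa_{\bullet,t}\in\Fil$. Its terms are $\fm$-primary and linearly bounded by \eqref{eqn:sandwich}. It is decreasing, and it is multiplicative because $\chi_t(fg)\ge\chi_t(f)+\chi_t(g)$. Finally, since every $R/\fa_{\la,i}$ has finite length, $\chi_0$ and $\chi_1$ take only finitely many values in any bounded interval. The same then holds for $\chi_t$, which gives left continuity.

\begin{proposition}\label{prop:additive}
If $0\le s\le t\le u\le1$, then
\[
    d_1(\fa_{\bullet,s},\fa_{\bullet,u})=d_1(\fa_{\bullet,s},\fa_{\bullet,t})+d_1(\fa_{\bullet,t},\fa_{\bullet,u}).
\]
\end{proposition}

\begin{proof}
Fix $\la>0$ and put $N=\fa_{\la,0}\cap\fa_{\la,1}$. Let $P_t$ be the ideal generated by the elements of $\fa_{\la,0}$ with $\chi_t\ge\la$, and $Q_t$ the ideal generated by the elements of $\fa_{\la,1}$ with $\chi_t\ge\la$. Each function $t\mapsto\chi_t(f)$ is affine. Hence $P_t$ decreases with $t$, $Q_t$ increases with $t$, both contain $N$, and $\fa_{\la,t}=P_t+Q_t$. In $R/N$ the sum of $\fa_{\la,0}/N$ and $\fa_{\la,1}/N$ is direct, so
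\[
    \fa_{\la,t}/N=P_t/N\oplus Q_t/N\subset\fa_{\la,0}/N\oplus\fa_{\la,1}/N.
\]
Computing in each summand, we find for $s\le t$ that
\[
    \delta(\fa_{\la,s},\fa_{\la,t})=\ell(P_s/P_t)+\ell(Q_t/Q_s).
\]
The right side is additive in the interval $[s,t]$. Now use \eqref{eqn:limit}.
\end{proof}

\begin{proposition}\label{prop:Lipschitz}
The map $[0,1]\to(\Fil,d_1)$, $t\mapsto\fa_{\bullet,t}$, is Lipschitz.
\end{proposition}

\begin{proof}
Choose $c>0$ and an integer $q$ with $\fa_{\la,i}\subset\fm^{\lceil c\la\rceil}$ and $\fm^q\subset\fa_{1,i}$ for $i=0,1$, and put $C=q/c$. Then $\fa_{Ck,i}\subset\fm^{qk}\subset\fa_{k,1-i}$ for all integers $k\ge1$. Taking $k=\lfloor\chi_{1-i}(f)\rfloor+1$ shows that $\chi_i\le C(\chi_{1-i}+1)$. Hence, for every $s\in[0,1]$,
\[
    |\chi_1-\chi_0|\le\max\{\chi_0,\chi_1\}\le C(\min\{\chi_0,\chi_1\}+1)\le C(\chi_s+1).
\]
With $\theta=1+C|t-s|$, this gives $\chi_t\le\theta(\chi_s+1)$. By \eqref{eqn:generators},
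\[
    \fa_{\theta(\la+1),t}\subset\fa_{\la,s}\cap\fa_{\la,t}.
\]
Therefore $\e(\fa_{\bullet,s}\cap\fa_{\bullet,t})\le\theta^n\e(\fa_{\bullet,t})$, and likewise with $s$ and $t$ exchanged. Adding these two inequalities and using \eqref{eqn:sandwich}, we get
\[
    d_1(\fa_{\bullet,s},\fa_{\bullet,t})\le(\theta^n-1)\big(\e(\fa_{\bullet,s})+\e(\fa_{\bullet,t})\big)\le2(\theta^n-1)\,\e(\fa_{\bullet,0}\cap\fa_{\bullet,1}).
\]
Since $\theta^n-1\le nC(1+C)^{n-1}|t-s|$, the proposition follows.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) This is Lemma \ref{lem:triangle}.

(2) By Lemma \ref{lem:saturation}, saturation is a retraction of $\Fil$ onto $\Fil^s$. The inclusion $\fa_\bullet\subset\widetilde\fa_\bullet$ gives $\e(\widetilde\fa_\bullet)\le\e(\fa_\bullet)$. The two filtrations have the same values on $\DivVal$, so Proposition \ref{prop:comparison} gives the opposite inequality. Thus $d_1(\fa_\bullet,\widetilde\fa_\bullet)=0$, and by the triangle inequality
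\[
    d_1(\widetilde\fa_\bullet,\widetilde\fb_\bullet)=d_1(\fa_\bullet,\fb_\bullet)\qquad\text{for all }\fa_\bullet,\fb_\bullet\in\Fil.
\]
In particular, $\widetilde\fa_\bullet=\widetilde\fb_\bullet$ implies $d_1(\fa_\bullet,\fb_\bullet)=0$.

Conversely, suppose $\widetilde\fa_\bullet\ne\widetilde\fb_\bullet$. Then $v(\fa_\bullet)\ne v(\fb_\bullet)$ for some $v\in\DivVal$, say $v(\fa_\bullet)>v(\fb_\bullet)+\epsilon$ with $\epsilon>0$. Lemmas \ref{lem:key} and \ref{lem:positive} give $d_1(\fa_\bullet,\fb_\bullet)\ge\epsilon^n\vol(v)>0$. So saturation induces an isometry from the Hausdorff quotient onto $(\Fil^s,d_1)$.

(3) Let $\fa_{\bullet,0},\fa_{\bullet,1}\in\Fil^s$ be at distance $D$. The curve $t\mapsto\fa_{\bullet,t}$ is Lipschitz by Proposition \ref{prop:Lipschitz}. By Proposition \ref{prop:additive}, the distances along any partition of $[0,1]$ add up to $D$, so the curve has length $D$. Saturation preserves distances and fixes the endpoints. Hence $\gamma(t)\coloneqq\widetilde\fa_{\bullet,t}$ is a continuous curve of length $D$ in $\Fil^s$ joining $\fa_{\bullet,0}$ to $\fa_{\bullet,1}$, that is, a geodesic.

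If the endpoints are distinct, then $D>0$, and by continuity there is $t$ with $d_1(\gamma(0),\gamma(t))=D/2$. Additivity gives $d_1(\gamma(t),\gamma(1))=D/2$. So $\gamma(t)$ lies strictly between the endpoints, and $\Fil^s$ is convex.
\end{proof}

\section{Discussions}\label{sec:discussion}

Proposition 3.4 of \cite{Qi24} states that the segment between two saturated filtrations consists of saturated filtrations. The following example shows that this fails, even for two divisorial valuations on a regular surface. So the passage to the quotient in Theorem \ref{thm:main}(3) cannot be omitted.

\begin{example}\label{eg:not saturated}
Let $R=\kappa[\![x,z]\!]$ and $y=z^2-x$. Let $v_0$ and $v_1$ be the monomial valuations with weights $(3,1)$ in the coordinates $(x,z)$ and $(y,z)$ respectively, and put $\fa_{\bullet,i}=\fq_\bullet(v_i)$. These filtrations are linearly bounded. They are saturated because $v_i$ is divisorial and $v_i(\fa_{\bullet,i})\ge1$.

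The pair $(v_0,v_1)$ takes the values $(3,2)$ on $x$ and $(2,3)$ on $y$. By \eqref{eqn:generators}, $z^2=x+y\in\fa_{5/2,\,1/2}$, and then \eqref{eqn:lower} gives $z\in\widetilde\fa_{5/4,\,1/2}$. On the other hand, \eqref{eqn:sandwich} gives
\[
    \fa_{5/4,\,1/2}\subset(x,z^2)+(y,z^2)=(x,z^2),
\]
which does not contain $z$. Hence $\fa_{\bullet,1/2}$ is not saturated.
\end{example}

\begin{thebibliography}{BDPP13}

\bibitem[Bir67]{Bir67}
G.~Birkhoff, \emph{Lattice theory}, 3rd ed., Amer. Math. Soc. Colloq. Publ. 25, 1967.

\bibitem[BLQ24]{BLQ24}
H.~Blum, Y.~Liu, and L.~Qi, \emph{Convexity of multiplicities of filtrations on local rings}, Compos. Math. \textbf{160} (2024); arXiv:2208.04902.

\bibitem[BLXZ23]{BLXZ23}
H.~Blum, Y.~Liu, C.~Xu, and Z.~Zhuang, \emph{The existence of the K\"ahler--Ricci soliton degeneration}, Forum Math. Pi \textbf{11} (2023), e9.

\bibitem[BDPP13]{BDPP13}
S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

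\bibitem[BJ21]{BJ21}
S.~Boucksom and M.~Jonsson, \emph{A non-Archimedean approach to K-stability, I: Metric geometry of spaces of test configurations and valuations}, arXiv:2107.11221.

\bibitem[Cut14]{Cut14}
S.~D.~Cutkosky, \emph{Asymptotic multiplicities of graded families of ideals and linear series}, Adv. Math. \textbf{264} (2014), 55--113.

\bibitem[Cut26]{Cut26}
S.~D.~Cutkosky, \emph{Multiplicities of graded families of ideals on Noetherian local rings}, arXiv:2603.06844.

\bibitem[Dar15]{Dar15}
T.~Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. \textbf{285} (2015), 182--219.

\bibitem[ELS03]{ELS03}
L.~Ein, R.~Lazarsfeld, and K.~E.~Smith, \emph{Uniform approximation of Abhyankar valuation ideals in smooth function fields}, Amer. J. Math. \textbf{125} (2003), 409--440.

\bibitem[HS06]{HS06}
C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge Univ. Press, 2006.

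\bibitem[JW26]{JW26}
M.~Jonsson and Y.~Wu, \emph{The space of polarized compactifications of an affine variety}, arXiv:2610.21838.

\bibitem[LX20]{LX20}
C.~Li and C.~Xu, \emph{Stability of valuations and Koll\'ar components}, J. Eur. Math. Soc. \textbf{22} (2020), 2573--2627.

\bibitem[Qi24]{Qi24}
L.~Qi, \emph{On the geometry of spaces of filtrations on local rings}, arXiv:2409.01705, revised version.

\bibitem[Reb22]{Reb22}
R.~Reboulet, \emph{Plurisubharmonic geodesics in spaces of non-Archimedean metrics of finite energy}, J. Reine Angew. Math. \textbf{793} (2022), 59--103.

\bibitem[Ree56]{Ree56}
D.~Rees, \emph{Valuations associated with ideals (II)}, J. London Math. Soc. \textbf{31} (1956), 221--228.

\bibitem[Ree61]{Ree61}
D.~Rees, \emph{A note on analytically unramified local rings}, J. London Math. Soc. \textbf{36} (1961), 24--28.

\bibitem[XZ21]{XZ21}
C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021), 149--176.

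\end{thebibliography}

\end{document}
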